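\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}\newcommand{\Q}{\mathbb Q}\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}\newcommand{\OO}{\mathcal O}
\newcommand{\mc}{\mathcal}\newcommand{\mf}{\mathfrak}
\newcommand{\F}{\mathcal F}\newcommand{\V}{\mathcal V}
\newcommand{\git}{/\!\!/}\newcommand{\loc}{\mathrm{loc}}\newcommand{\vir}{\mathrm{vir}}
\newcommand{\lla}{\langle\!\langle}\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
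\DeclareMathOperator{\End}{End}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gr}{Gr}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Rep}{Rep}

\title{\bf Cluster Algebra Conjecture for Quivers with Potentials and Dyson--Schwinger Equations for Cluster Characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This work proves the quasimap form of the cluster algebra conjecture of Benini--Park--Zhao and He--Zhang for nondegenerate quivers with potentials in geometric phases with nilpotent critical locus: the whole cluster algebra embeds in the polynomial ring over the quantum cohomology of the critical locus. The embedding was known for quivers without oriented cycles.

The underlying identity holds in every genus and for singular critical loci. It says that the cluster character of any rigid module, evaluated on the Chern polynomials of the tautological bundles, has no poles inside correlation functions.
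\end{abstract}
\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}
The quantum cohomology of a Grassmannian is determined by one identity: the product of the Chern polynomials of its two tautological bundles is $t^n\pm q$. Benini, Park and Zhao \cite{BPZ} observed that such identities hold at every node of a two-dimensional quiver gauge theory, and that they are the exchange relations of a cluster algebra.

Two predictions came out of their work. The first is the Seiberg duality conjecture, formulated mathematically by Ruan \cite{Ru}. It compares curve counts for quivers related by a mutation; see \cite{Zha,HZ1,PSW} for quivers of type $A$, star-shaped quivers and determinantal varieties. The second concerns a single quiver and all of its mutations at once. It says that the entire cluster algebra, which usually has infinitely many cluster variables, is contained in quantum cohomology. This paper is about the second prediction.

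\subsection{Introduction to the Cluster Algebra Conjecture}
Let $Q$ be a quiver without loops or $2$-cycles. Its nodes $Q_0=Q_g\sqcup Q_f$ are either gauge or frozen, and $Q_f\neq\emptyset$. Fix a potential $W$, which is a finite linear combination of cycles, and ranks $N=(N_i)\in\Z_{>0}^{Q_0}$. Put
\[
\mathbf V=\bigoplus_{a:i\to j}\Hom(\C^{N_i},\C^{N_j}),\qquad G=\prod_{k\in Q_g}GL(N_k),\qquad S=\prod_{f\in Q_f}(\C^*)^{N_f}.
\]
Choose a character $\theta$ of $G$ for which all semistable points are stable. Let $\mc X=\mathbf V\git_\theta G$, and let $\mc Z\subset\mc X$ be the critical locus of $\tr W$. The tautological bundle $V_i$ has the Chern polynomial
\[
P_i(t)=\sum_m c_m(V_i^\vee)\,t^{N_i-m}\in\mathsf H[t],\qquad \mathsf H=H^*_{G\times S}(\mathrm{pt},\Q).
\]

For $k\in Q_g$, define $b_k\in\Z^{Q_0}$ by $(b_k)_i=\#\{k\to i\}-\#\{i\to k\}$. Let $\mathscr A$ be the cluster algebra with principal coefficients \cite{FZ} whose first exchange relations are
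\[
x_kx_k'=y_k\prod_{k\to j}x_j+\prod_{i\to k}x_i,\qquad k\in Q_g .
\]
It is generated over $\Q[y^{\pm1}]$ by the $x_i$, $i\in Q_0$, and all cluster variables obtained from them by mutations at gauge nodes. Setting $y_k=1$ gives the usual cluster algebra $\mathscr A_Q$.

\begin{conjecture}[{\cite{BPZ}, \cite[Conj.~1.2]{HZ2}, \cite[Conj.~1.1]{ZZ}}]\label{conj}
After an extension of scalars, there is an injective homomorphism $\mathscr A_Q\to QH^*_S(\mc Z)[t]$ that sends $x_i$ to a multiple of the Chern polynomial at the node $i$.
\end{conjecture}

A cluster variable is a Laurent polynomial in the $x_i$, so substituting the $P_i(t)$ gives a Laurent series in $t^{-1}$. The content of the conjecture is that the negative powers of $t$ cancel. Each cluster variable therefore predicts a family of quantum relations.

He and Zhang \cite{HZ2} proved the conjecture in type $A$, where $\mc Z$ is a flag variety, and announced it in type $D$. Zhang and Zhou \cite{ZZ} proved its version for quasimap quantum cohomology when $Q$ has no oriented cycles. In that case $W=0$, and the cluster algebra is generated by the $x_i$ and $x_k'$ \cite{BFZ}. When there are cycles, the first exchange relations are not enough. Indeed the statement then fails for the ambient variety $\mc X$ (Example \ref{ex:triangle}), so a proof has to use the potential.

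\begin{assumption}\label{ass}
Throughout the paper we assume the following.
\begin{enumerate}[(a)]
\item There is an \emph{R-charge}: a function $R$ from arrows to $\Z$ such that every cycle in $W$ has total charge $1$.
\item $\mc Z$ is nonempty, and its points are nilpotent representations of $Q$.
\end{enumerate}
\end{assumption}

Condition (a) is used to define the invariants. Condition (b) reflects the fact that the mutation theory of \cite{DWZ1} only sees nilpotent representations. We call $(Q,W)$ \emph{nondegenerate} if it is nondegenerate in the sense of \cite{DWZ1}, possibly after deleting some frozen nodes that are sinks or sources.

\subsection{Main Theorems}
Let $q_k$, $k\in Q_g$, be the K\"ahler variables, and let $\zeta_i$, $i\in Q_0$, be further variables. Put $N_f(k)=\sum_{k\to j}N_j$, $N_a(k)=\sum_{i\to k}N_i$ and $\epsilon_k=(-1)^{N_k+N_f(k)}$.

\subsubsection{Cluster Algebra Conjecture for geometric phases}
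We call the phase \emph{geometric} if $R$ takes values in $\{0,1\}$ and the arrows of charge $1$ vanish on $\mc Z$. Then $\mc Z$ is smooth. It is the GIT quotient of the affine scheme $Z$ of representations of the arrows of charge $0$ that satisfy $\partial_cW=0$ for every arrow $c$ of charge $1$. Let $QH_S^*(\mc Z)$ be its quasimap quantum cohomology, and let $\kappa:\mathsf H[q^{\pm1}]\to QH^*_S(\mc Z)$ send a class to its quantum tautological class (Section \ref{sec:QH}). Put $\epsilon_k'=(-1)^{c_k}\epsilon_k$, where $c_k$ is the sum of $N_j$ over all arrows $k\to j$ and $j\to k$ of charge $1$.

\begin{thm}\label{thm:1}
Let $(Q,W)$ be nondegenerate and let the phase be geometric.
\begin{enumerate}[(a)]
\item There is an injective ring homomorphism
\[
\psi:\mathscr A\longrightarrow QH^*_S(\mc Z)[\zeta^{\pm1}][t],\qquad
\psi(x_i)=\zeta_i\,\kappa(P_i(t)),\qquad \psi(y_k)=\epsilon'_kq_k^{-1}\zeta^{-b_k}.
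\]
\item For a cluster variable $x$, the degree of $\psi(x)$ in $t$ is the rank attached to $x$ by iterating the rule $N_k'=\max(N_f(k),N_a(k))-N_k$. In particular, no sequence of mutations produces a negative rank.
\item If the $b_k$ are linearly independent, then imposing $q_k=\epsilon'_k\zeta^{-b_k}$ gives an injective homomorphism $\mathscr A_Q\to QH_S^*(\mc Z)[t]\otimes_{\Q[q^{\pm1}]}\Q[\zeta^{\pm1}]$.
\item The same statements hold non-equivariantly. If $\mc Z$ is projective and $Z$ is a local complete intersection variety, then $QH^*(\mc Z)$ may be replaced by the Gromov--Witten quantum cohomology of $\mc Z$ at the point given by the mirror map.
\end{enumerate}
\end{thm}

The image of every cluster variable is given by the closed formula \eqref{eq:closed}.

\subsubsection{Dyson--Schwinger equations for singular critical loci in all genera}
For any phase and any smooth connected projective curve $C$, counting twisted quasimaps from $C$ to $\mc Z$ defines correlation functions $\langle\tau\rangle_C$ for $\tau\in\mathsf H[q^{\pm1}]$ (Section \ref{sec:twisted}). Let $\mc R$ be the quotient of $\mathsf H[q^{\pm1}]$ by the ideal of those $\alpha$ with $\langle\alpha\tau\rangle_C=0$ for all $\tau$ and $C$. This is the ring of tautological observables of the gauge theory. It is a ring with unit even when $\mc Z$ is singular.

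Let $M$ be a rigid module over the Jacobian algebra, with $g$-vector $g(M)$ (Definition \ref{dfn:rigid}). Write $\Gr_e(M)$ for the variety of its submodules of dimension vector $e$. Its cluster character, evaluated on Chern polynomials, is
\begin{equation}\label{eq:XMt}
X_M(t)=\prod_{i\in Q_0}P_i(t)^{g_i(M)}\sum_e\chi(\Gr_e(M))\prod_{k\in Q_g}\left(\frac{\epsilon_k}{q_k}\,\frac{\prod_{k\to j}P_j(t)}{\prod_{i\to k}P_i(t)}\right)^{e_k}\in\mathsf H[q^{\pm1}]((t^{-1})).
\end{equation}

\begin{thm}\label{thm:2}
\begin{enumerate}[(a)]
\item For every rigid module $M$, every curve $C$ and every $\tau\in\mathsf H$, the series $\langle\tau\,X_M(t)\rangle_C$ is a polynomial in $t$.
\item If $(Q,W)$ is nondegenerate, then $x_i\mapsto\zeta_iP_i(t)$, $y_k\mapsto\epsilon_kq_k^{-1}\zeta^{-b_k}$ defines a homomorphism $\mathscr A\to\mc R[\zeta^{\pm1}][t]$. It is injective unless $\mc R=0$.
\end{enumerate}
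\end{thm}

In part (a) the potential may be degenerate, and $M$ need not be reachable by mutations.

These theorems have the following limits. For singular $\mc Z$ we treat only tautological insertions. The passage from quasimaps to stable maps uses the wall-crossing theorem of \cite{Zho}, and so inherits its complete intersection hypothesis. Finally, \cite{HZ2} also predicts isomorphisms between the rings of mutated quivers. We neither prove nor use them.

\subsection{Ideas for proofs}
We never mutate the variety. By Derksen, Weyman and Zelevinsky \cite{DWZ2}, a non-initial cluster variable is the cluster character of a rigid module $M$ of the initial quiver. We show that this character is an integral over a single moduli space.

Fix a point $p\in C$. A quasimap is a representation $\V$ of $Q$ in vector bundles on $C$. We allow instead a representation $\F$ in coherent sheaves, together with a morphism
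\[
\F\longrightarrow M\otimes\OO_p
\]
that is injective on the torsion of $\F$. These pairs form a space that is proper over the same base as the space of quasimaps. Let $\C^*$ scale the morphism, and let $t$ be the equivariant parameter. The fixed points are the sums $\V\oplus(U\otimes\OO_p)$ with $U\subset M$. The choice of $U$ contributes $\chi(\Gr_e(M))$ to the localization formula, and the normal bundle contributes the monomial in \eqref{eq:XMt}. By properness, the total is a polynomial in $t$. Rigidity of $M$ is what provides the virtual class.

The strategy of proving regularity by adding an auxiliary sector to a moduli problem is due to Nekrasov. He used it for the $qq$-characters of four-dimensional theories, and called the resulting identities non-perturbative Dyson--Schwinger equations \cite{Ne1,Ne2}. A relation between $q$-characters and cluster characters was found by Hernandez and Leclerc \cite{HL}. The new ingredient here is the moduli space attached to a rigid module of an arbitrary quiver with potential.

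\subsection{Outline}
Section \ref{sec:quiver} introduces quiver varieties and rigid modules, and gives examples. Section \ref{sec:inv} defines the invariants. Section \ref{sec:master} constructs the moduli space, which we call the master space. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proof}.

\section{Introduction to Quiver Varieties and Cluster Characters}\label{sec:quiver}
\subsection{Quiver varieties}
We write $\theta\in\Z^{Q_g}$ and use King's criterion \cite{Ki} with the following signs. A point of $\mathbf V$ is stable if $\theta\cdot\dim L<0$ for each nonzero subrepresentation $L$ supported on $Q_g$, and $\theta\cdot\dim L>0$ for each nonzero quotient $L$ supported on $Q_g$. The group $G$ acts freely on the stable locus, and $\mc X$ is projective over the affine quotient. The invariant functions are generated by the traces of cycles and the matrix entries of paths between frozen nodes \cite{LP}.

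Suppose that $R$ takes values in $\{0,1\}$. Let $\mc Y\subset\mc X$ be the smooth subvariety where the arrows of charge $1$ vanish. The derivatives $\partial_cW$ with $R(c)=1$ form a section $s$ of the bundle
\[
E=\bigoplus_{c:i\to j,\ R(c)=1}\Hom(V_j,V_i)
\]
on $\mc Y$, with zero locus $\mc Z\cap\mc Y$. The arrows of charge $1$ are the coordinates on $E^\vee$, and $\tr W$ is the pairing with $s$.

In a geometric phase, $s$ is transverse to the zero section. Otherwise a nonzero vector of $E^\vee$ annihilating the image of $ds$ would be a stable critical point outside $\mc Y$. Hence $\mc Z=s^{-1}(0)$ is smooth.

\begin{rem}\label{rem:transverse}
Transversality of $s$ is all that the proof of Theorem \ref{thm:1} uses about the phase. Whenever it holds, the theorem applies to $\mc Z\cap\mc Y$, and Assumption \ref{ass}(b) is needed only for this locus. Nilpotency is automatic there if the arrows of charge $0$ form no cycle.
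\end{rem}

\subsection{Rigid modules and cluster variables}
Let $J=\C Q/(\partial_aW)$ be the Jacobian algebra, not completed. Let $\mf m$ be the ideal generated by the arrows, and let $\C_i$ be the simple module at $i$. Representations are left modules.

\begin{dfn}\label{dfn:rigid}
Let $M$ be a finite-dimensional nilpotent $J$-module supported on $Q_g$. Put
\[
g_i(M)=\dim\Ext^1_J(\C_i,M)-\dim\Hom_J(\C_i,M),\qquad i\in Q_0.
\]
We call $M$ \emph{rigid} if $\dim\End_J(M)+\sum_ig_i(M)\dim M_i=0$. Its \emph{cluster character} is
\[
X_M=\sum_e\chi(\Gr_e(M))\,y^e\,x^{g(M)+b(e)},\qquad b(e)=\sum_ke_kb_k.
\]
\end{dfn}

Rigidity in this sense is the vanishing of the $E$-invariant of \cite{DWZ2}.

\begin{thm}[{\cite[Thm.~5.1, Cor.~7.2]{DWZ2}, \cite[Cor.~6.3]{FZ}}]\label{thm:DWZ}
If $(Q,W)$ is nondegenerate, every non-initial cluster variable of $\mathscr A$ equals $X_M$ for a rigid module $M$.
\end{thm}

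We explain how this follows from the cited form. In \cite{DWZ2}, $g_i=\dim\ker\gamma_i-\dim M_i$, where
\[
M_i\xrightarrow{\ \beta_i\ }\bigoplus_{i\to j}M_j\xrightarrow{\ \gamma_i\ }\bigoplus_{j\to i}M_j
\]
is the complex given by the arrows and the second derivatives of $W$. We have $\ker\beta_i=\Hom(\C_i,M)$ and $\ker\gamma_i/\operatorname{im}\beta_i=\Ext^1(\C_i,M)$, so the two definitions of $g$ agree. The module is supported on $Q_g$ because its $F$-polynomial involves only nodes that have been mutated.

If a frozen sink or source $f$ was deleted, we restore it by the separation formula \cite[Thm.~3.7]{FZ}. The resulting prefactor is $1$ for a sink and $\prod_{f\to k}x_f^{\dim M_k}$ for a source. In both cases it is $x_f^{g_f(M)}$. Rigidity is unaffected, since $M_f=0$.

The next lemma describes morphisms to $M$ by equations that make sense for any representation of $Q$. We write $\Hom_0$ for maps of $Q_0$-graded vector spaces. Suppose we are given such spaces $A^0,A^1$, an integer $n\geq1$, and finitely many linear maps $\delta_\gamma:A^0_j\to A^1_i$ indexed by paths $\gamma:i\to j$. For a representation $L$ of $Q$, define
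\[
\delta_L:\Hom_0(L,A^0)\to\Hom_0(L,A^1),\qquad\phi\mapsto\sum_\gamma\delta_\gamma\,\phi\,L_\gamma .
\]
To each $\phi\in\Hom_0(L,A^0)$ we attach the maps
\begin{equation}\label{eq:Phi}
\Phi_i=(\phi L_\gamma)_\gamma:\ L_i\longrightarrow D_i:=\bigoplus_{\gamma:i\to j,\ |\gamma|<n}A^0_j .
\end{equation}

\begin{lem}\label{lem:pres}
Let $M$ be rigid and $n=\dim M+1$. There are data as above with $\dim A^1_i-\dim A^0_i=g_i(M)$, an element $\phi^M\in\ker\delta_M$, and an $r\times r$ matrix $\mu$ with entries in the arrow ideal of $\C Q$, such that the following hold.
\begin{enumerate}[(a)]
\item The maps $\Phi^M_i:M_i\to D_i$ are injective.
\item Let $L$ be a finite-dimensional $J$-module such that $1-\mu$ is invertible on $L^{\oplus r}$. Then $f\mapsto\phi^Mf$ is a bijection $\Hom_J(L,M)\to\ker\delta_L$.
\item The map $\delta_U$ is surjective for every submodule $U\subset M$.
\end{enumerate}
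Moreover, $M$ has a $\Z$-grading in which each arrow $a$ has degree $R(a)$.
\end{lem}

\begin{proof}
Put $J_n=J/\mf m^n$. Take a minimal injective copresentation $0\to M\to I^0\to I^1$ over $J_n$, and let $A^0,A^1$ be the multiplicity spaces of the indecomposable injectives. Every extension of $\C_i$ by $M$ is a $J_n$-module, so $\dim A^1_i-\dim A^0_i=g_i(M)$.

For a $J_n$-module $L$ we have $\Hom_J(L,I^\nu)=\Hom_0(L,A^\nu)$. Lifting the entries of the map $I^0\to I^1$ to $\C Q$ gives the $\delta_\gamma$. Let $\phi^M$ correspond to the inclusion $M\subset I^0$. Then (a) expresses the injectivity of this inclusion.

For (b), lift the dual projective presentation of $M^*$ from $J_n$ to $J$, using the same $\delta_\gamma$. Its cokernel is a finitely generated right $J$-module $M'$. It satisfies $M'/M'\mf m^n=M^*$, and $\Hom_J(M',L^*)=\ker\delta_L$ for every finite-dimensional $J$-module $L$. Since $M^*\mf m^{n-1}=0$, the finitely generated module $K=M'\mf m^{n-1}$ satisfies $K=K\mf m$ and $M'/K=M^*$. So there are a row $v$ of generators of $K$ and a matrix $\mu$ as stated with $v(1-\mu)=0$. If $1-\mu$ is invertible on $L^{\oplus r}$, then every homomorphism $M'\to L^*$ kills $K$. This proves (b).

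The cokernel of $\delta_M$ has dimension $\dim\End_J(M)+\sum g_i(M)\dim M_i=0$. Every homomorphism $U\to I^1$ extends to $M$, so (c) follows.

Finally, $\Ext^1_{J_n}(M,M)\subset\coker\delta_M=0$. By Voigt's lemma, the orbit of $M$ is open in the variety of $J_n$-modules. It is therefore preserved by the action $a\mapsto u^{R(a)}a$ of the connected group $\C^*$. So the stabilizer of $M$ in $\C^*\times\prod GL(M_i)$ surjects onto $\C^*$, and it has a cocharacter with nontrivial image in $\C^*$. This gives a $\Q$-grading of $M$ in which $a$ has degree $R(a)$. Replacing each degree by its integer part gives a $\Z$-grading.
\end{proof}

Note that $1-\mu$ is invertible on $L^{\oplus r}$ whenever $L$ is nilpotent.

\subsection{Examples}
\begin{ex}
If $Q$ has no oriented cycles, take $W=0$ and $R=0$. Then every phase is geometric, and we are in the setting of \cite{ZZ}. The mutated star-shaped quivers and the mutations of the $D_3$-quiver in \cite[Sec.~2]{HZ1} are also in geometric phases. Their arrows of charge $1$ are the ones shown there to vanish on the critical locus.
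\end{ex}

\begin{ex}
Take arrows $a_l:1\to2$, $a'_l:2\to3$ and $c_l:3\to1$ for $l=1,2,3$, and one arrow from $3$ to a frozen node. Let
\[
W=\sum_{\pi\in\mf S_3}\operatorname{sgn}(\pi)\,c_{\pi(1)}a'_{\pi(2)}a_{\pi(3)},
\]
and give charge $1$ to the $c_l$. This potential is nondegenerate \cite{TV}, and the quiver is not mutation equivalent to an acyclic one.

Choose $\theta^0\in\Z^3$ orthogonal to $(N_1,N_2,N_3)$, with no strictly semistable representations. Suppose that the stable modules over the Beilinson algebra, which is defined by the relations $\partial_{c_l}W$, have $\Ext^2(L,L)=0$. Moduli spaces of stable sheaves on $\PP^2$, including Hilbert schemes of points, arise in this way \cite{DLP,Ma}. For $\theta=m\theta^0+(0,0,1)$ with $m\gg0$, the section $s$ is transverse, and $\mc Z\cap\mc Y$ is a projective bundle over the moduli space. Theorem \ref{thm:1} applies by Remark \ref{rem:transverse}.
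\end{ex}

\begin{ex}\label{ex:triangle}
Take the cycle $1\to2\to3\to1$ with one arrow from $3$ to a frozen node. Let all ranks be $1$ and all $\theta_k>0$. Then $\mc X$ is the toric quotient $\mathbb A^1$. Write $\kappa(P_i)=t-v_i$ in $QH^*_S(\mc X)[t]$. The first exchange relations at the nodes $1$ and $2$ read
\[
v_2-v_1=q_1(v_1-v_3),\qquad v_3-v_2=q_2(v_2-v_1),
\]
so $v_1=v_2=v_3$. The cluster variable $x_2^{-1}(1+y_2x_3/x_1+y_1y_2x_2/x_1)$ goes to
\[
\frac{1+q_2^{-1}+q_1^{-1}q_2^{-1}}{\zeta_2\,(t-v_2)},
\]
which is not a polynomial. Thus the theorem of \cite{ZZ} does not extend to the ambient varieties of quivers with cycles. Here the cubic potential has no stable critical point.
\end{ex}

\section{Quasimap Invariants and the Wall-Crossing Theorem}\label{sec:inv}
We write $H_*$ for Borel--Moore homology with rational coefficients. All $S$-equivariant statements are obtained by applying the non-equivariant ones to finite-dimensional approximations of the Borel construction.

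\subsection{Cosection localized classes}
Let $\mathbf X$ be a quasi-smooth derived Deligne--Mumford stack, separated and of finite type. A morphism $w:\mathbf X\to\mathbb A^1[-1]$ gives a cosection $\sigma=h^1(dw)$ of the obstruction sheaf $h^1(\mathbb T_{\mathbf X})$. Let $\mathbf X(\sigma)$ be its zero locus, with the reduced structure. Kiem and Li \cite{KL} define a localized virtual class $[\mathbf X]_\loc$ on $\mathbf X(\sigma)$. We use three of its properties.

\begin{enumerate}[({C}1)]
\item \emph{Torus localization} \cite[Thm.~3.4]{CKL}. Suppose that $\C^*$ acts and preserves $\sigma$. Suppose also that the virtual normal bundle $N^\vir$ of the fixed locus $F$ has a global two-term resolution. Then, after inverting the equivariant parameter, $[\mathbf X]_\loc$ is the pushforward of $[F]_\loc/e(N^\vir)$.
\item \emph{$p$-fields} (\cite{OT}, \cite[Cor.~5.5]{KP}, extending \cite{CL,CJW}). Let $\mc E$ be a perfect complex of amplitude $[0,1]$ on a quasi-smooth stack, with a section whose derived zero locus $\mathbf Z$ is quasi-smooth. Pairing with the section defines $w$ on $\Tot(\mc E^\vee[-1])$, and
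\[
[\Tot(\mc E^\vee[-1])]_\loc=(-1)^{\rk\mc E}[\mathbf Z]^\vir .
\]
\item \emph{Products.} For the cosection $\sigma_1+\sigma_2$, we have $[\mathbf X_1\times\mathbf X_2]_\loc=[\mathbf X_1]_\loc\times[\mathbf X_2]_\loc$. A proof is recalled in Appendix \ref{app}.
\end{enumerate}

\subsection{Quiver sheaves}
We treat two kinds of domain curves at the same time.
\begin{enumerate}[(I)]
\item A fixed smooth connected projective curve $C$, with a point $p$.
\item The \emph{expansions} of $(\PP^1,\infty)$, with $p=0\in\PP^1$. An expansion is obtained by attaching a chain of rational curves at the marking, and moving the marking to the last component. Expansions form a smooth Artin stack.
\end{enumerate}
Let $\omega$ be the dualizing sheaf of the curve. Fix a trivialization of $\omega$ on an affine neighborhood $C^\circ$ of $p$, with $C^\circ=\mathbb A^1$ in case (II).

A \emph{quiver sheaf} $\F$ consists of coherent sheaves $\F_i$ of rank $N_i$, locally free outside $C^\circ$, and a map $\F_i\to\F_j\otimes\omega^{R(a)}$ for each arrow $a:i\to j$. At frozen nodes we fix $\F_f=\OO^{N_f}$. The \emph{class} of $\F$ is $d=(-\deg\F_k)_{k\in Q_g}$. The fiber $\F|_p=\F\otimes\OO_p$ is a representation of $Q$.

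The curves together with the sheaves $\F_k$ form a smooth Artin stack, because $\Ext^2$ vanishes. The derived stack $\mf M$ of quiver sheaves is the total space over it of the complex $\bigoplus_{a:i\to j}\RHom(\F_i,\F_j\otimes\omega^{R(a)})$. This complex has amplitude $[0,1]$, so $\mf M$ is quasi-smooth.

The $\F_i$ are perfect complexes, so $\tr W$ is a section of $\omega$ on the universal curve. The trace map $R\Gamma(\omega)\to\OO[-1]$ turns it into a morphism $w:\mf M\to\mathbb A^1[-1]$. The obstruction space at $\F$ is a quotient of $\bigoplus_a\Ext^1(\F_i,\F_j\otimes\omega^{R(a)})$, and the cosection is
\begin{equation}\label{eq:cosection}
\sigma((\xi_a))=\sum_a\tr(\partial_aW\circ\xi_a)\in H^1(\omega)=\C .
\end{equation}
By Serre duality, $\sigma$ vanishes at $\F$ exactly when $\partial_aW=0$ on $\F$ for all arrows $a$.

\subsection{Twisted quasimaps}\label{sec:twisted}
In case (I), let $\mc Q=\bigsqcup_d\mc Q_d\subset\mf M$ be the open substack of locally free quiver sheaves $\V$ whose general fiber is stable. Such spaces were studied in \cite{Kim,FJR,CZ}; we include the facts that we need.

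Put $|N|=\sum N_i$. Consider the vector space
\[
\bigoplus_{\gamma:f\to f'}\Hom(\C^{N_f},\C^{N_{f'}})\otimes H^0(C,\omega^{R(\gamma)}),
\]
where $\gamma$ runs over the paths between frozen nodes with $0<|\gamma|<|N|$. Let $B$ be the closed subset where the components with $f=f'$ are pointwise nilpotent. A nilpotent diagonal matrix is zero, so $B^S=\{0\}$. By Assumption \ref{ass}(b), evaluating paths defines a map $h:\mc Q(\sigma)\to B$.

\begin{lem}\label{lem:Q}
For each $c$, the union of the $\mc Q_d$ with $\theta\cdot d\le c$ is separated and of finite type, with trivial stabilizers. The map $h:\mc Q_d(\sigma)\to B$ is proper.
\end{lem}

\begin{proof}
Stabilizers are trivial because $G$ acts freely on the stable locus.

Let $\V^{>\alpha}_i\subset\V_i$ be the part of the Harder--Narasimhan filtration with slopes greater than $\alpha$. Let $[\alpha_-,\alpha_+]$ be the smallest interval containing the slopes at all nodes. It contains $0$, and
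\[
\theta\cdot d=\int_0^{\alpha_+}\big(-\theta\cdot\rk\V^{>\alpha}\big)\,d\alpha+\int_{\alpha_-}^0\theta\cdot\rk(\V/\V^{>\alpha})\,d\alpha .
\]
The integrands are bounded in terms of $\theta$ and $N$. Suppose that $\alpha$ is at distance more than $\max_a|\deg\omega^{R(a)}|$ from every slope. Then the arrows preserve $\V^{>\alpha}$, and stability shows that the integrand is at least $1$. Hence $\alpha_+-\alpha_-\le\theta\cdot d+\text{const}$, which proves boundedness.

Let $\Delta$ be the spectrum of a discrete valuation ring, and take a family over its generic point. The local ring of $C\times\Delta$ at the generic point $\xi$ of the closed fiber is a discrete valuation ring, and $\omega$ is trivial over it. Since $\mc X$ is separated, the family has at most one stable extension over $\xi$.

Now suppose that the family lies in $\mc Q(\sigma)$ and that its image in $B$ extends over $\Delta$. The paths used in $B$ define a proper map from $\mc Z$ to an affine space, because the other generating invariants vanish on $\mc Z$. So the extension over $\xi$ exists. In both arguments only finitely many closed points of the regular surface $C\times\Delta$ remain. Vector bundles and their morphisms extend uniquely across them.
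\end{proof}

A class $\tau\in\mathsf H$, evaluated on the bundles $\V_i|_p$, gives a cohomology class on $\mc Q_d$. It does not change when $p$ is moved. The localization theorem identifies $H^S_*(B)$ with $H^*_S(\mathrm{pt})$ after passing to the fraction field, and we write $\int_B$ for this identification. Define
\[
\langle\tau\rangle_C=\sum_dq^d\int_Bh_*\big(\tau\cap[\mc Q_d]_\loc\big).
\]
Here and below, series in $q$ lie in the Novikov completion: for each $c$, only finitely many terms have $\theta\cdot d\le c$. With coefficients in a field, such series form an integral domain.

\subsection{Quasimap quantum cohomology}\label{sec:QH}
Now let the phase be geometric. Fix $m$ markings on $\PP^1\setminus\{p\}$, and allow an expansion at each. Let $QM^m_d(\mc Z)$ be the stack of maps of class $d$ from such a curve to $[Z/G]$ that satisfy two conditions: nodes and markings map to $\mc Z$, and each added component has positive $\theta$-degree. It is a separated Deligne--Mumford stack of finite type, and its evaluation maps are proper \cite{CKM,Ok}. Define $QM^m_d(\mc Y)$ in the same way, without the equations $s=0$.

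The stack $QM_d^m(\mc Z)$ is the derived zero locus of the section $s$ of $R\Gamma(E)$ on $QM^m_d(\mc Y)$. On each domain curve, $ds$ is surjective outside a finite set, so it is surjective on $H^1$. Hence this zero locus is quasi-smooth. Define
\[
\alpha*\beta=\sum_dq^d\ev_{3*}\big(\ev_1^*\alpha\,\ev_2^*\beta\cap[QM^3_d(\mc Z)]^\vir\big),\qquad
\kappa(\tau)=\sum_dq^d\ev_*\big(\tau\cap[QM^1_d(\mc Z)]^\vir\big).
\]
The ring $QH^*_S(\mc Z)$ is the Novikov completion of $H^*_S(\mc Z)[q^{\pm1}]$, with the product $*$. It is associative and graded commutative, its unit is $\kappa(1)=1+O(q)$, and
\begin{equation}\label{eq:kappa}
\kappa(\tau\tau')=\kappa(\tau)*\kappa(\tau').
\end{equation}
These facts are the standard consequences of the splitting of virtual classes at nodes; see \cite{CKM,Ok,PSZ} and \cite[Sec.~2.2]{ZZ}. For \eqref{eq:kappa}, one inserts $\tau$ and $\tau'$ at different points and degenerates $\PP^1$ so that each point lies on its own tail. Some of these references assume that $Z$ is a local complete intersection. For these facts that assumption serves only to make the obstruction theory perfect, which we have just checked.

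In case (II), let $\mc Q_d\subset\mf M$ be the open substack of locally free quiver sheaves whose arrows of charge $0$ define a point of $QM^1_d(\mc Y)$. By Serre duality, $\mc Q_d=\Tot(R\Gamma(E)^\vee[-1])$. On $\mc Q_d(\sigma)$, transversality forces the arrows of charge $1$ to vanish generically on each component, hence everywhere. So $\mc Q_d(\sigma)=QM^1_d(\mc Z)_{\mathrm{red}}$. Since $\deg E\equiv\sum c_kd_k\pmod2$, property (C2) gives
\begin{equation}\label{eq:pfield}
[\mc Q_d]_\loc=(-1)^{\rk E+\sum c_kd_k}\,[QM^1_d(\mc Z)]^\vir .
\end{equation}
In this case we put $B=\mc Z$ and $h=\ev$.

\subsection{Genus-zero wall-crossing theorem}
Let $\star_{\mathbf m}$ denote the Gromov--Witten big quantum product at a point $\mathbf m$.

\begin{prop}\label{prop:GW}
Suppose that $\mc Z$ is projective and that $Z$ is a local complete intersection variety. Then there are classes $\mathbf m=O(q)$ and $u=1+O(q)$ such that $\alpha\mapsto u\star_{\mathbf m}\alpha$ is a ring isomorphism from the product $*$ to the product $\star_{\mathbf m}$.
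\end{prop}

\begin{proof}
Write $\lla\cdots\rra(\mathbf t)$ for derivatives of the genus-zero descendant Gromov--Witten potential, and $(\ ,\ )$ for the Poincar\'e pairing. The stack $QM^3_d(\mc Z)$ is the space of $(0+)$-stable quasimaps of genus zero with three markings. Zhou's wall-crossing theorem \cite[\S1.11]{Zho} states that
\[
(\alpha*\beta,\gamma)=\lla\alpha,\beta,\gamma\rra(\mathbf t_0),\qquad\mathbf t_0(-z)=[zI(q,z)-z]_+,
\]
where $I$ is the small $I$-function.

Define $\mathbf m(\mathbf t)$ by $(\mathbf m(\mathbf t),\gamma)=\lla1,\gamma\rra(\mathbf t)$. Dijkgraaf and Witten \cite{DW} showed that $\lla\alpha,\beta\rra(\mathbf t)=\lla\alpha,\beta\rra(\mathbf m(\mathbf t))$. Differentiating gives $\lla\alpha,\beta,\gamma\rra=(\alpha\star_{\mathbf m}\beta,\partial_\gamma\mathbf m)$. Put $u=\partial_1\mathbf m$. Setting $\alpha=1$ and using the symmetry of the left side, we get $\partial_\gamma\mathbf m=u\star_{\mathbf m}\gamma$. At $\mathbf t=\mathbf t_0$ we therefore have $\alpha*\beta=u\star_{\mathbf m}\alpha\star_{\mathbf m}\beta$, which is the assertion.
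\end{proof}

\section{The Master Space of a Rigid Module}\label{sec:master}
Fix a rigid module $M$ and the data of Lemma \ref{lem:pres}. We work in case (I) or (II). We use only the following properties, which hold in both.
\begin{enumerate}[({Q}1)]
\item For a locally free quiver sheaf, membership in $\mc Q$ is an open condition on its restriction to the complement of $p$.
\item Each $\mc Q_d$ is a separated Deligne--Mumford stack of finite type.
\item The map $h:\mc Q_d(\sigma)\to B$ is proper. For $\V\in\mc Q(\sigma)$, the fiber $\V|_p$ is nilpotent.
\end{enumerate}
The last statement holds because nilpotency is a closed condition, and the general fiber of $\V$ is a point of $\mc Z$.

\subsection{Construction}
The formula for $\delta_L$ defines a morphism of perfect complexes on $\mf M$,
\[
\bigoplus_i\RHom(\F_i,A^0_i\otimes\OO_p)\longrightarrow\bigoplus_i\RHom(\F_i,A^1_i\otimes\OO_p).
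\]
Let $\mc K$ be its homotopy fiber, which has amplitude $[0,2]$. A point of $\Tot(\mc K)$ is a pair $(\F,\phi)$ with $\phi\in\ker\delta_{\F|_p}$. By \eqref{eq:Phi}, it determines maps $\Phi_i:\F_i\to D_i\otimes\OO_p$.

\begin{dfn}
The \emph{master space} $\mc M_d\subset\Tot(\mc K)$ consists of the pairs $(\F,\phi)$, with $\F$ of class $d$, that satisfy the following conditions.
\begin{enumerate}[({M}1)]
\item Each $\Phi_i$ is injective on the torsion of $\F_i$. The torsion of $\F$ is then $U\otimes\OO_p$, for a representation $U$ of $Q$ supported on $Q_g$.
\item The quotient $\V$ of $\F$ by its torsion belongs to $\mc Q$.
\item The map $\delta_U$ is surjective.
\item The matrix $1-\mu$ is invertible on $(\F|_p)^{\oplus r}$.
\end{enumerate}
We pull back $w$ from $\mf M$ to $\mc M_d$, and let $\C^*$ act by scaling $\phi$.
\end{dfn}

Limits in $\mc M_d$ are controlled by the next lemma. Let $\Delta$ be the spectrum of a discrete valuation ring, with generic point $\eta$ and closed point $0$. Put $\Sigma=C^\circ\times\Delta$ and $o=(p,0)$. A \emph{triple} on $\Sigma$ or on $\Sigma\setminus o$ consists of a $\Delta$-flat coherent sheaf $\mc G$, a finite-dimensional complex vector space $D$, and a map $\Phi:\mc G\to D\otimes\OO_{p\times\Delta}$ that is injective on the torsion in each fiber. A morphism of triples is a compatible pair of a sheaf map and a linear map.

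\begin{lem}\label{lem:ext}
Restriction from $\Sigma$ to $\Sigma\setminus o$ is an equivalence between the categories of triples.
\end{lem}

\begin{proof}
Given a flat $\mc G$ and any $\Phi$, put
\[
\mc E=\ker\big(\mc G\oplus(D\otimes\OO)\to D\otimes\OO_{p\times\Delta}\big).
\]
The map is surjective and its terms are flat over $\Delta$. So $\mc E$ is flat, and its formation commutes with restriction to fibers. In a fiber, the torsion of $\mc E$ is the kernel of $\Phi$ on the torsion of $\mc G$. Hence we have a triple exactly when $\mc E$ is locally free.

There are maps
\[
D\otimes\OO(-p)\xrightarrow{\ \iota\ }\mc E\xrightarrow{\ \jmath\ }D\otimes\OO
\]
whose composite is the natural inclusion. Conversely, take a vector bundle $\mc E$ with such maps. Then $\iota$ is injective in each fiber, so $\mc G=\coker\iota$ is flat, and $-\jmath$ induces $\Phi$. The two constructions are inverse to each other. Thus triples are described entirely by vector bundles and morphisms between them. These extend uniquely across a closed point of a regular surface.
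\end{proof}

\begin{prop}\label{prop:master}
$\mc M_d$ is a quasi-smooth derived Deligne--Mumford stack, separated and of finite type.
\end{prop}

\begin{proof}
The construction of $\mc E$ in Lemma \ref{lem:ext} works on the whole curve and over any base. It shows that (M1) is open. Condition (M2) is open by (Q1), and (M4) is open by Nakayama's lemma. Since $\Ext^1(\F_i,\OO_p)=U_i^*\otimes\Ext^1(\OO_p,\OO_p)$, the space $h^2(\mc K|_\F)$ is $\coker\delta_U$. So (M3) is open, and where it holds $\mc K$ has amplitude $[0,1]$. Therefore $\mc M_d$ is quasi-smooth.

The dimension vector $e$ of $U$ satisfies $e_i\le\dim D_i$, and $\V$ lies in $\mc Q_{d+e}$. By (Q2), $\mc M_d$ is of finite type.

An automorphism of $(\F,\phi)$ that is trivial on the curve and on $\V$ has the form $1+v$, where $v:\F\to U\otimes\OO_p$ and $\Phi v=0$. By (M1), $v=0$. So stabilizers are finite.

For separatedness, take a family $(\F,\phi)$ over $\Delta$. Glue its restriction to the complement of $p\times\Delta$ with $\F_\eta/\text{torsion}$, and extend across $o$ by vector bundles. By (Q1), this gives a family in $\mc Q$. Now take two families in $\mc M_d$ and an isomorphism between them over $\eta$. By (Q2) it extends to the associated families in $\mc Q$. This gives an isomorphism of the curves, and of the pairs away from $o$. By Lemma \ref{lem:ext}, applied to $(\F_i,D_i,\Phi_i)$, it extends across $o$. The extension respects the arrows by flatness.
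\end{proof}

\subsection{Properness of the zero locus of the cosection}
\begin{prop}\label{prop:proper}
The points of $\mc M_d(\sigma)$ are the pairs $(\F,\phi^Mf)$, where
\begin{itemize}
\item $\F$ has class $d$, satisfies $\partial_aW=0$ for all $a$, and has $\F/\mathrm{torsion}\in\mc Q$;
\item $f:\F\to M\otimes\OO_p$ commutes with the arrows and is injective on the torsion.
\end{itemize}
The map $h:\mc M_d(\sigma)\to B$, defined by the same formula as on $\mc Q(\sigma)$, is proper.
\end{prop}

\begin{proof}
Since $h^2(\mc K)=0$, the obstruction space of $\mc M_d$ surjects onto that of $\mf M$. So $\sigma$ vanishes at $(\F,\phi)$ exactly when $\F$ satisfies the relations. In that case $\F|_p$ is a $J$-module. By (M4) and Lemma \ref{lem:pres}(b), $\phi=\phi^Mf$ for a unique $f$. Then $\Phi=\Phi^Mf$, so by Lemma \ref{lem:pres}(a) condition (M1) means that $f$ is injective on the torsion.

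Conversely, take $(\F,f)$ as in the statement. Then $U$ embeds in $M$, so (M3) holds by Lemma \ref{lem:pres}(c). The fiber $\F|_p$ is an extension of $\V|_p$ by $U$. It is nilpotent by (Q3), so (M4) holds.

We check the existence part of the valuative criterion. Let $(\F_\eta,f_\eta)$ be a point over $\eta$ whose image in $B$ extends over $\Delta$. By (Q3), after a finite base change, $\F_\eta/\text{torsion}$ extends to a family $\V$ in $\mc Q(\sigma)$. Glue $(\F_\eta,f_\eta)$ to the restriction of $\V$ to the complement of $p\times\Delta$. On $\Sigma\setminus o$ this gives triples $(\F_i,M_i,f_i)$, and the arrows of $Q$ are morphisms of triples. By Lemma \ref{lem:ext}, all these data extend across $o$.

The relations hold on the extension by flatness. In the closed fiber, $f$ is injective on the torsion. The quotient by the torsion agrees with $\V_0$ away from $p$, so it lies in $\mc Q$ by (Q1). Hence the limit lies in $\mc M_d(\sigma)$.
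\end{proof}

\section{Proofs for Theorem \ref{thm:1} and Theorem \ref{thm:2}}\label{sec:proof}
We apply torus localization to $\mc M_d$. We first find the fixed loci and their contributions, and then derive one identity that implies both theorems.

\subsection{Torus fixed loci}
Regard $A^0$ and $A^1$ as representations of $\C^*$ of weight one, so that the universal $\phi$ is equivariant. Let $t$ be the first Chern class of this character. The tangent complex of $\mc M_d$, relative to the stack of curves, is the total complex of
\begin{equation}\label{eq:tangent}
\begin{split}
\bigoplus_{k\in Q_g}\RHom(\F_k,\F_k)\to\bigoplus_{a:i\to j}\RHom(\F_i,\F_j\otimes\omega^{R(a)})&\oplus\bigoplus_i\RHom(\F_i,A_i^0\otimes\OO_p)\\
&\to\bigoplus_i\RHom(\F_i,A_i^1\otimes\OO_p),
\end{split}
\end{equation}
with the middle term unshifted.

For $e\in\Z_{\ge0}^{Q_g}$, let $\Rep_e$ be the vector space of representations of $Q$ of dimension vector $e$. Let $\mc N_e$ be the moduli space of pairs $(U,\phi)$ such that
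\begin{itemize}
\item $U\in\Rep_e$, the map $\delta_U$ is surjective, and $1-\mu$ is invertible on $U^{\oplus r}$;
\item $\phi\in\ker\delta_U$, and the maps $\Phi_i$ are injective.
\end{itemize}
It is open in a vector bundle over an open substack of $[\Rep_e/\prod GL(e_k)]$, so it is smooth. The $\Phi_i$ embed it in a vector bundle over a product of Grassmannians, so it is a quasi-projective variety.

The space $\mc N_e$ is the classical truncation of a quasi-smooth derived scheme $\mathbf N_e$. This is defined like $\mc M_d$, but with sheaves of rank zero and length $e$ on $C^\circ$, and without (M2). Indeed, in a flat family of such sheaves (M1) makes $\Phi_i$ injective, so the family is scheme-theoretically supported at $p$.

\begin{lem}\label{lem:fixed}
Direct sum identifies the fixed locus of $\mc M_d$, with its obstruction theory and cosection, with an open neighborhood of the zero locus of the cosection in $\bigsqcup_e\mc Q_{d+e}\times\mathbf N_e$. The virtual normal bundle has a global two-term resolution. Over any point of $\mc N_e$,
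\begin{equation}\label{eq:normal}
\frac1{e(N^\vir)}=\epsilon^e\,P(t)^{g(M)+b(e)} .
\end{equation}
\end{lem}

\begin{proof}
At a fixed point, a cover of $\C^*$ acts on the curve and on $\F$. It acts trivially on the curve and on $\V$, because stabilizers in $\mc Q$ are finite. It acts on $U$ with weight one, because $\Phi$ is injective there. So every fixed family splits into weight spaces as $\F=\V\oplus(U\otimes\OO_p)$, with $\phi|_\V=0$. Conversely, such a sum lies in the fixed locus of $\mc M_d$ as soon as $1-\mu$ is invertible on $(\V|_p)^{\oplus r}$. By (Q3), this open condition holds on $\mc Q(\sigma)$.

The weight-zero part of \eqref{eq:tangent} is the sum of the terms involving only $\V$ and the terms not involving $\V$. So the direct sum morphism of derived stacks identifies it with the relative tangent complex of $\mc Q_{d+e}\times\mathbf N_e$. The cosections agree because the trace is additive.

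Write $V_i=\V_i|_p$. We have
\[
\RHom(\V_i,U_j\otimes\OO_p)=\Hom(V_i,U_j),\qquad\RHom(U_i\otimes\OO_p,\V_j)\cong\Hom(U_i,V_j)[-1].
\]
Hence the parts of \eqref{eq:tangent} of weights $1$ and $-1$ are
\begin{gather*}
\bigoplus_k\Hom(V_k,U_k)\to\bigoplus_{i\to j}\Hom(V_i,U_j)\oplus\Hom_0(V,A^0)\to\Hom_0(V,A^1),\\
\bigoplus_k\Hom(U_k,V_k)\to\bigoplus_{i\to j}\Hom(U_i,V_j),
\end{gather*}
in degrees $[-1,1]$ and $[0,1]$ respectively. The first map in the first line is injective on fibers, since $\mc M_d$ is Deligne--Mumford. Passing to its cokernel gives the resolution.

Over a point of $\mc N_e$, the Euler class of $\Hom(V_i,U_j)$ is $P_i^{e_j}$, and that of $\Hom(U_i,V_j)$ is $((-1)^{N_j}P_j)^{e_i}$. So the factors of $1/e(N^\vir)$ are:
\begin{itemize}
\item $(-1)^{N_ke_k}$ for each gauge node $k$;
\item $(-1)^{N_je_i}P_j^{e_i}/P_i^{e_j}$ for each arrow $i\to j$;
\item $\prod_iP_i^{g_i(M)}$ from $A^0$ and $A^1$.
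\end{itemize}
Their product is \eqref{eq:normal}.
\end{proof}

\begin{lem}\label{lem:euler}
The locus $\mathbf N_e(\sigma)$ is proper, and $[\mathbf N_e]_\loc$ is a zero-cycle of degree $\chi(\Gr_e(M))$.
\end{lem}

\begin{proof}
For $\F=U\otimes\OO_p$, the complex \eqref{eq:tangent} is the tensor product of $\RHom(\OO_p,\OO_p)\cong\C\oplus\C[-1]$ with
\[
\bigoplus_k\End(U_k)\to\bigoplus_{i\to j}\Hom(U_i,U_j)\oplus\Hom_0(U,A^0)\to\Hom_0(U,A^1).
\]
The latter complex computes the tangent bundle of $\mc N_e$. So the obstruction bundle is $T\mc N_e$, and the virtual dimension is zero. By \eqref{eq:cosection}, the cosection is a nonzero constant multiple of $d\tr W$.

The map from $\mc N_e$ to the stack of representations is smooth. So the critical points of $\tr W$ are the pairs in which $U$ is a $J$-module. By Lemma \ref{lem:pres}, the natural morphism $\Gr_e(M)\to\mc N_e$ is a bijection onto this critical locus, which is therefore proper.

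Apply (C2) to the section $d\tr W$ of the cotangent bundle. It shows that $[\mathbf N_e]_\loc$ is $(-1)^{\dim\mc N_e}$ times the virtual class of the critical locus. By Behrend's theorem and the formula for his function on a critical locus \cite[Thm.~4.18, \S1.2]{Be},
\begin{equation}\label{eq:Behrend}
\deg[\mathbf N_e]_\loc=\int_{\Gr_e(M)}\big(1-\chi(\mathrm{MF}_U)\big)\,d\chi .
\end{equation}
Here $\mathrm{MF}_U$ is the Milnor fiber of $\tr W$ at $U$. By the smoothness just mentioned, we may compute it in $\Rep_e$.

The grading of $M$ gives an action of $\C^*$ on $\Gr_e(M)$. Along an orbit, the isomorphism class of $U$ changes by $a\mapsto u^{R(a)}a$, and this only rescales $\tr W$. So the integrand is invariant, and only the fixed points contribute to \eqref{eq:Behrend}. These are the graded submodules.

Let $U$ be graded. Combining its grading with $R$ gives a linear action of $S^1$ on $\Rep_e$ that fixes $U$ and scales $\tr W$ with weight one. This action trivializes the Milnor fibration at $U$, so the monodromy is the identity. By A'Campo's theorem \cite{AC}, the monodromy at a critical point has Lefschetz number zero. Hence $\chi(\mathrm{MF}_U)=0$. This also holds if $\tr W$ vanishes identically, since the Milnor fiber is then empty. Thus \eqref{eq:Behrend} equals $\chi(\Gr_e(M)^{\C^*})=\chi(\Gr_e(M))$.
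\end{proof}

\subsection{The fundamental identity}
\begin{prop}\label{prop:main}
Let $\tau\in\mathsf H$ in case (I), and let $\tau=1$ in case (II). For every $d$,
\begin{equation}\label{eq:main}
\sum_e\chi(\Gr_e(M))\,\epsilon^e\,h_*\Big(\tau\,P(t)^{g(M)+b(e)}\cap[\mc Q_{d+e}]_\loc\Big)\in H^S_*(B)[t].
\end{equation}
\end{prop}

\begin{proof}
Choose a point $p'\ne p$ in $C^\circ$. The universal sheaves on $\mc M_d$ are locally free along $p'$, so we can evaluate $\tau$ on them there. On each fixed locus this class restricts to the class $\tau$ of $\mc Q_{d+e}$.

By Proposition \ref{prop:proper}, the map $h:\mc M_d(\sigma)\to B$ is proper. It is also $\C^*$-invariant. Hence
\[
h_*\big(\tau\cap[\mc M_d]_\loc\big)\in H_*^{S\times\C^*}(B)=H_*^S(B)[t].
\]
We compute this class by (C1) and Lemma \ref{lem:fixed}. On each approximation of the Borel construction for $S$, the Chern classes of the $V_i$ are nilpotent. So $1/e(N^\vir)$ is given by its expansion in $t^{-1}$.

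By (C3), a fixed locus has the class $[\mc Q_{d+e}]_\loc\times[\mathbf N_e]_\loc$. The second factor is a zero-cycle, so we may use \eqref{eq:normal} for the normal bundle. Its degree is given by Lemma \ref{lem:euler}. The result is the sum in \eqref{eq:main}.
\end{proof}

\subsection{Proof for Theorem \ref{thm:2}}
Work in case (I). Applying $\int_B$ to \eqref{eq:main} gives the coefficient of $q^d$ in $\langle\tau X_M(t)\rangle_C$. So this series has no negative powers of $t$. Its degree in $t$ is bounded by that of $X_M(t)$. This proves (a).

The $P_i(t)$ are monic, so the substitution in (b) defines a homomorphism
\[
\Psi:\Q[x^{\pm1},y^{\pm1}]\to\mc R[\zeta^{\pm1}]((t^{-1})),\qquad\Psi(X_M)=\zeta^{g(M)}X_M(t).
\]
By (a), the coefficients of the negative powers of $t$ in $X_M(t)$ vanish in $\mc R$. By Theorem \ref{thm:DWZ}, $\Psi$ therefore maps $\mathscr A$ into $\mc R[\zeta^{\pm1}][t]$.

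Suppose that $\mc R\ne0$. Then some correlation function is nonzero. The Novikov ring is a domain, so $\Q[q^{\pm1}]\to\mc R$ is injective. Give $x_i$ degree $N_i$ and $y_k$ degree $0$. Let $F\neq0$ be a Laurent polynomial whose top homogeneous part $F_m$ has degree $m$. Then
\begin{equation}\label{eq:leading}
\Psi(F)=F_m\big(x_i=\zeta_i,\ y_k=\epsilon_kq_k^{-1}\zeta^{-b_k}\big)\,t^m+O(t^{m-1}).
\end{equation}
The substitution in $F_m$ is an isomorphism of Laurent polynomial rings. So the leading coefficient is nonzero, and $\Psi$ is injective.\qed

\subsection{Proof for Theorem \ref{thm:1}}
By \eqref{eq:kappa}, the formulas in part (a) define a homomorphism
\[
\psi:\Q[x^{\pm1},y^{\pm1}]\to QH^*_S(\mc Z)[\zeta^{\pm1}]((t^{-1})).
\]
For a rigid module $M$ it gives
\begin{equation}\label{eq:closed}
\psi(X_M)=\zeta^{g(M)}\sum_e\chi(\Gr_e(M))\,(\epsilon')^e\,q^{-e}\,\kappa\big(P(t)^{g(M)+b(e)}\big).
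\end{equation}
By \eqref{eq:pfield}, the coefficient of $q^d$ in this sum is $(-1)^{\rk E+\sum c_kd_k}$ times the class \eqref{eq:main} in case (II). So $\psi(X_M)$ is a polynomial in $t$. By Theorem \ref{thm:DWZ}, $\psi$ maps $\mathscr A$ to polynomials.

Since $\mc Z\ne\emptyset$, the ring $\Q[q^{\pm1}]$ embeds in $QH^*_S(\mc Z)$. Formula \eqref{eq:leading} holds for $\psi$, with $\epsilon'$ in place of $\epsilon$. So $\psi$ is injective, which proves (a).

The same formula shows that $\deg_t\psi(F)$ is the top degree of $F$. Cluster variables have subtraction-free expressions, so no cancellation of top terms occurs in an exchange relation. In every seed we therefore have
\[
\deg x_k+\deg x_k'=\max\Big(\sum_{k\to j}\deg x_j,\ \sum_{i\to k}\deg x_i\Big).
\]
This is the rule in (b). The degrees are nonnegative because they are degrees of nonzero polynomials.

For (c), the specialization $q_k=\epsilon_k'\zeta^{-b_k}$ sends $\psi(y_k)$ to $1$. It gives a homomorphism on $\Q[x^{\pm1}]$ that maps $\mathscr A_Q$ to polynomials. If the $b_k$ are independent, then $\Q[\zeta^{\pm1}]$ is free over $\Q[q^{\pm1}]$. So it embeds in the tensor product, and the argument with leading coefficients applies again.

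Polynomiality is preserved when we forget the action of $S$, and the arguments with leading coefficients are unchanged. Together with Proposition \ref{prop:GW}, this proves (d).\qed

\appendix
\section{The product formula for localized classes}\label{app}
We verify (C3) from the definition in \cite{KL}. The intrinsic normal cone of a product is the product of the cones. So it suffices to show that the localized Gysin map $0^!_\sigma$ is multiplicative on integral cycles $\Gamma_1,\Gamma_2$ in the kernels of the cosections.

If $\Gamma$ lies over the zero locus of $\sigma$, then $0^!_\sigma[\Gamma]$ is the ordinary Gysin image. Otherwise, choose a modification $\rho$ of the base on which $\sigma$ surjects onto $\OO(-D)$ for a Cartier divisor $D$. Let $K$ be the kernel, and let $\tilde\Gamma\subset K$ be the strict transform. Then
\[
0^!_\sigma[\Gamma]=\rho_*(-D\cdot\alpha),\qquad\alpha=0_K^![\tilde\Gamma].
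\]
If one of the $\Gamma_i$ lies over the zero locus of $\sigma_i$, the claim follows from the multiplicativity of ordinary Gysin maps.

In the remaining case, choose $D_i,K_i,\alpha_i$ for each factor. Let $b$ be the blow-up of the product along the regularly embedded subspace $D_1\times D_2$. Let $\varpi:D\to D_1\times D_2$ be the exceptional $\PP^1$-bundle. Then $\sigma_1+\sigma_2$ surjects onto $\OO(-D)$. Its kernel is an extension of $\mc L=\OO(D-D_1-D_2)$ by $K_1\oplus K_2$.

The strict transform of $\tilde\Gamma_1\times\tilde\Gamma_2$ is its pullback $b^!$, and it lies in $K_1\oplus K_2$. The line bundle $\mc L$ has degree $-1$ on the fibers of $\varpi$. Hence the class of the product is the pushforward of
\[
\varpi_*\big(-D\cdot c_1(\mc L)\cap b^!(\alpha_1\times\alpha_2)\big)
=-\varpi_*\big(c_1(\mc L)\cap\varpi^*(D_1\alpha_1\times D_2\alpha_2)\big)
=(-D_1\alpha_1)\times(-D_2\alpha_2),
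\]
as required.

\end{document}
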